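\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cons}{\operatorname{cons}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of Pareto-Optimal Online Bidding\\ with Distributional Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online bidding with a distributional prediction, one seeks a strategy of least expected cost among those with competitive ratio at most $r$. Angelopoulos and Simon showed how to find the best deterministic strategy, in time exponential in the size of the support. We determine the complexity of the problem, for deterministic and randomized strategies and for all feasible $r$. The deterministic problem is NP-complete for every rational $r\ge 4$, and it admits both a fully polynomial approximation scheme and an exact pseudo-polynomial algorithm. The randomized problem is easier: for every $r\ge e$, it can be solved to accuracy $\eps$ in time polynomial in the size of the prediction and in $\log(1/\eps)$. All our algorithms meet the robustness requirement exactly.
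\end{abstract}

\section{Introduction}
\label{sec:introduction}

Online bidding models the search for an unknown quantity by increasing guesses, each of which must be paid for. It underlies the doubling technique in online and incremental optimization~\cite{CK}. A \emph{strategy} is an increasing, unbounded sequence $X=(x_i)_{i\ge0}$ of positive bids. On a \emph{target} $u\ge1$ it pays $\cost(X,u)$, the sum of its bids up to and including the first one that is at least $u$. A deterministic or randomized strategy is \emph{$r$-robust} if $\E[\cost(X,u)]\le ru$ for all $u\ge1$. Such strategies exist exactly when $r\ge4$ in the deterministic case, and when $r\ge e$ in the randomized case~\cite{CKNY}.

Suppose that the player also receives a prediction, in the form of a distribution $\mu$ on the target. The \emph{consistency} of $X$ is
\begin{equation}
\cons(X,\mu)=\frac{\Phi(X)}{\E[z]},\qquad\text{where }\ \Phi(X)=\E[\cost(X,z)]\ \text{ and }\ z\sim\mu .
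\end{equation}
An $r$-robust strategy of minimum consistency is called \emph{Pareto-optimal}.

Angelopoulos and Simon~\cite{AS} gave the first algorithm for finding a deterministic Pareto-optimal strategy for general $r$. If $\mu$ has $k$ points, the largest of which is $M$, their algorithm solves $O(\log^k M)$ linear programs~\cite[Theorem~7]{AS}. For a support in $[m,M]$, they also proposed an approximation whose running time is polynomial in $M/m$, with an exponent that depends on the accuracy~\cite[Theorem~8]{AS}. Both bounds are exponential in the size of the input. They treated randomized strategies only for single-valued predictions, and the optimal tradeoff in that case has since been found~\cite{DZDA,LLLSY}. Two questions remain.

\medskip
\noindent
$\bullet$ \ \emph{Can a deterministic Pareto-optimal strategy be computed in polynomial time? If not, how well can it be approximated?}

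\medskip
\noindent
$\bullet$ \ \emph{What is the best randomized strategy for a distributional prediction, and can it be computed efficiently?}

\subsection{Contribution}

We answer both questions. Throughout, $|\mu|$ is the encoding length of the prediction, and $r$ is a constant, as in~\cite{AS}.

In Section~\ref{sec:det} we study deterministic strategies. We give a fully polynomial approximation scheme (FPTAS), which finds an $r$-robust strategy with consistency within $\eps$ of the optimum in time polynomial in $|\mu|$ and $1/\eps$ (Theorem~\ref{thm:fptas}). The same algorithm finds an exact optimum in pseudo-polynomial time. For an integer support, this replaces the bound $O(\log^kM)$ by a polynomial in $|\mu|$ and $M$. We then show that the problem is NP-complete for every rational $r\ge4$ (Theorem~\ref{thm:hard}). Unless $\mathrm{P}=\mathrm{NP}$, there is thus no exact polynomial algorithm, and the dependence on $1/\eps$ cannot be made polylogarithmic.

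In Section~\ref{sec:rand} we study randomized strategies, for which this barrier disappears. For every $r\ge e$, we describe a family of strategies with $k$ real parameters that contains a Pareto-optimal one, and we optimize over it in time polynomial in $|\mu|$ and $\log(1/\eps)$ (Theorem~\ref{thm:rand}). The parameters bound the expected number of bids below each support point. We show that the problem is convex in these parameters, and that the strategy attached to them can be found by bisection on a single number. To our knowledge, this is the first Pareto-optimality result for randomized bidding with predictions supported on more than one point.

In Section~\ref{sec:app} we extend the approximation results to arbitrary distributions on $[1,M]$, in time polynomial in $\log M$ and $1/\eps$. We also extend the deterministic algorithms to linear search.

\subsection{Related work}

\paragraph{Learning-augmented algorithms.}
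The consistency--robustness framework originates in~\cite{LV,PSK}. Distributional predictions were introduced in~\cite{DKTVZ}, and have been studied for search trees~\cite{DILMNV} and robust ski rental~\cite{KF}, among other problems.

\paragraph{Bidding with distributional predictions.}
The closest work is~\cite{AS}, whose model we use. Without a robustness requirement, discrete distributions can be handled by dynamic programming~\cite{Aupy}. The case $r=4$ of the related contract scheduling problem was treated in~\cite{ABDS}. That work uses bi-infinite sequences, for which only scaled doubling strategies are $4$-robust. Our hardness result at $r=4$ relies on the normalization $u\ge1$ of~\cite{AS}, so the two do not conflict.

\paragraph{Bidding with a single-valued prediction.}
The deterministic Pareto frontier is given in~\cite{ADJKR}. Degryse, Zaakour, D\"urr and Angelopoulos~\cite{DZDA} determined the randomized frontier for $r\ge2/\ln2$. Independently, Lee, Lee, Lee, Shin and Yun~\cite{LLLSY} determined it for all $r\ge e$. Both works represent a randomized strategy by one monotone function, and construct the optimal function backwards from a delay differential equation. The construction in~\cite{LLLSY} also iterates an order-preserving operator. We use these ideas in Section~\ref{sec:rand}. With $k$ predicted points, the function must clear $k$ obstacles at unknown positions. What we add is the convexity in these positions, and a comparison principle that makes the equation with obstacles efficiently solvable.

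\section{Deterministic bidding with distributional predictions}
\label{sec:det}

In this section and the next, $\mu$ consists of rational points $1\le\mu_1<\dots<\mu_k=M$ with rational probabilities $p_j>0$. Bids below $1$ reach no target, so we assume that strategies have $x_0\ge1$. We fix an integer $L=O(r\log(rM))$ such that
\begin{equation}
L\ge 1+r\ln(rM).
\label{eq:L}
\end{equation}
In this section $r\ge4$ is rational, and $1<a\le 2\le b$ are the roots of $x^2-rx+r$. Thus $ab=a+b=r$ and $1/a+1/b=1$. Arithmetic and comparisons in $\mathbb{Q}(a)$ can be done exactly in polynomial time. The proofs are in Appendix~\ref{app:det}.

\subsection{Upper bound}

Our algorithm cuts a strategy at the bids that coincide with support points. At such a bid, the past affects the future only through the amount already paid.

\begin{definition}
\label{def:state}
Let $\mu_0=1$. A \emph{state} is either $(0,0)$, or a pair $(j,S)$ with $1\le j\le k$ and $S\ge1$. A \emph{continuation} of $(j,S)$ is a sequence $Y=(y_i)_{i\ge1}$ of positive numbers, not necessarily increasing, such that
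\begin{equation}
S_i\le r\,y_{i-1}\quad\text{for all } i\ge1,\qquad\text{where } y_0=\mu_j \text{ and } S_i=S+y_1+\dots+y_i .
\label{eq:feas}
\end{equation}
Its \emph{value} is $W_j(Y)=\sum_{l>j}p_l\cost(Y,\mu_l)$. We write $V_j(S)$ for the infimum of the values of all continuations of $(j,S)$.
\end{definition}

A continuation remains one if $S$ is decreased, so $V_j$ is nondecreasing. The next lemma is a form of the extendability criterion of~\cite[Lemma~6]{AS}.

\begin{lemma}
\label{lem:growth}
Every continuation of $(j,S)$ satisfies $S_{i+1}\ge aS_i$ for all $i\ge0$. Hence it is unbounded, $S\le b\mu_j$, and if $S_1\ge1$ then $y_i\ge M$ for all $i\ge L$. Conversely, if $1\le S\le b\mu_j$, then $S_i=a^iS$ defines a continuation, which we call \emph{geometric}.
\end{lemma}

Every $r$-robust strategy is a continuation of $(0,0)$, as one sees from the target $1$ and the targets just above each bid. Conversely, a continuation of $(0,0)$ pays at most $ru$ on every target $u\ge1$. Deleting its bids that are below $1$, or that do not exceed all earlier bids, gives a strategy that is no more expensive on any target. Therefore $V_0(0)$ is the minimum expected cost that we wish to compute.

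Call the bid $y_i$ \emph{tight} if $S_{i+1}=ry_i$. Let $h_i=\sum_{q=0}^{i-1}a^qb^{i-1-q}$. This sequence is strictly increasing, with $h_0=0$, $h_1=1$ and $h_{i+1}=r(h_i-h_{i-1})$. If $y_1,\dots,y_m$ are tight, then $S_i=h_iS_1-rh_{i-1}S$ for $1\le i\le m+1$, and so $y_{m+1}=(h_{m+1}-h_m)S_1-h_{m+1}S$. A run of tight bids is thus determined by its length and by the bid that follows it.

\begin{definition}
For $l>j$ and $m\ge0$, the \emph{block} $B(l,m)$ from the state $(j,S)$ is the list $y_1,\dots,y_{m+1}$ in which $y_1,\dots,y_m$ are tight and $y_{m+1}=\mu_l$. Explicitly,
\begin{equation}
S_1=\frac{\mu_l+h_{m+1}S}{h_{m+1}-h_m},\qquad S_{i+1}=r(S_i-S_{i-1})\quad(1\le i\le m).
\label{eq:block}
\end{equation}
The block is \emph{admissible} if $0<y_i<\mu_l$ for $1\le i\le m$, $\ 1\le S_1\le r\mu_j$, and $S_{m+1}\le b\mu_l$. Its \emph{weight} is $\sum_{i=1}^{m+1}y_i\sum_{q}p_q$, where the inner sum is over all $q>j$ such that $\mu_q$ exceeds $y_1,\dots,y_{i-1}$.
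\end{definition}

An admissible block of weight $w$, followed by a continuation $Y'$ of $(l,S_{m+1})$, is a continuation of $(j,S)$ of value $w+W_l(Y')$. The following lemma shows that nothing else is needed.

\begin{lemma}
\label{lem:structure}
If a state has a continuation, then it has an optimal one that either is geometric or begins with an admissible block $B(l,m)$ with $m<L$.
\end{lemma}

Algorithm~\ref{alg:dp} explores sequences of blocks. A \emph{label} $(j,S,c)$ stores a sequence of admissible blocks that leads from $(0,0)$ to $(j,S)$ and has total weight $c$. We round costs and keep $S$ exact, as in the classical schemes for knapsack and restricted shortest paths~\cite{IK,Hassin}. Since no bid is ever rounded, the robustness is not affected.

\begin{algorithm}[t]
\caption{Computing an optimal or near-optimal deterministic strategy.}
\label{alg:dp}
\textbf{Input:} $r$, $\mu$, and an accuracy $\eps\in[0,1]$.
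\begin{algorithmic}[1]
\State Set $\delta=\eps\,\E[z]/k$ and create the label $(0,0,0)$.
\For{$j=0,\dots,k$}
\State If $\eps>0$, keep one label $(j,S,c)$ of least $S$ for each value of $\lfloor c/\delta\rfloor$.
\State If $\eps=0$, keep one label $(j,S,c)$ of least $c$ for each value of $S$.
\For{each kept label $(j,S,c)$}
\State If $j\ge1$, record its blocks, followed by the geometric continuation, as a candidate.
\State For each admissible $B(l,m)$ with $m<L$, of weight $w$, create the label $(l,S_{m+1},c+w)$.
\EndFor
\EndFor
\State Return the candidate of least expected cost, with its redundant bids deleted.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:fptas}
For every rational $r\ge4$, Algorithm~\ref{alg:dp} returns an $r$-robust strategy.
\begin{enumerate}
\item[(i)] If $\eps>0$, its consistency exceeds the deterministic optimum by at most $\eps$. The algorithm performs $O(rk^3L(k+L)/\eps)$ arithmetic operations on numbers of polynomial length.
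\item[(ii)] If $\eps=0$, the strategy is Pareto-optimal. The running time is polynomial in $|\mu|$ and $dM$, where $d$ is a common denominator of $\mu_1,\dots,\mu_k$.
\end{enumerate}
\end{theorem}

Since the consistency is at least $1$, part~(i) is also a $(1+\eps)$-approximation.

\subsection{Lower bound}

Raising a bid slightly may cover one more support point, but it also consumes some of the slack in a later robustness constraint. These choices can encode {\sc Subset Sum}.

\begin{theorem}
\label{thm:hard}
Fix any rational $r\ge4$. Given $\mu$ and a rational $C$, it is NP-complete to decide whether some deterministic $r$-robust strategy has consistency at most $C$. Moreover:
\begin{enumerate}
\item[(i)] Unless $\mathrm P=\mathrm{NP}$, the optimal consistency cannot be approximated within $\eps$ in time polynomial in $|\mu|$ and $\log(1/\eps)$.
\item[(ii)] Under the Exponential Time Hypothesis, the decision problem cannot be solved in time $2^{o(k+\log M)}|\mu|^{O(1)}$.
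\end{enumerate}
\end{theorem}

The configurations enumerated in~\cite{AS} are nondecreasing vectors of $k$ indices, each at most $L$, so there are $2^{O(k+\log M)}$ of them. The exponent in part~(ii) is therefore tight.

\section{Randomized bidding with distributional predictions}
\label{sec:rand}

In this section $r\ge e$ is a rational number or $e$ itself, and $\lambda\in[1/r,1]$ is the smaller root of $e^{x}=rx$. We allow repeated bids, since deleting them can only reduce the cost. The proofs are in Appendix~\ref{app:rand}. We begin with the representation of~\cite{DZDA,LLLSY}, adapted to targets $u\ge1$.

\begin{definition}
A \emph{profile} is a nondecreasing, right-continuous, unbounded function $G:[0,\infty)\to[1,\infty)$. We associate with it its primitive $A(s)=\int_0^sG$, its \emph{counting function} $N(u)=|\{s:G(s)<u\}|$, and the strategy $X_G=(G(i+U))_{i\ge0}$, where $U$ is uniform in $[0,1)$.
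\end{definition}

Here $|\cdot|$ is the Lebesgue measure. Note that $N(u)$ is the expected number of bids of $X_G$ below $u$, that $N(u)\le s$ if and only if $G(s)\ge u$, and that
\begin{equation}
A(s)=\int_0^\infty\big(s-N(y)\big)_+\,dy .
\label{eq:layer}
\end{equation}

\begin{lemma}
\label{lem:profile}
\emph{(a)} We have $\E[\cost(X_G,u)]=A(N(u)+1)$. The strategy $X_G$ is $r$-robust if and only if $A(1)\le r$ and
\begin{equation}
A(s+1)\le r\,G(s)\quad\text{for all } s\ge0.
\label{eq:rob}
\end{equation}
\emph{(b)} For every $r$-robust randomized strategy $X$, there is a profile $G$ such that, for all $u\ge1$, $N(u)$ is the expected number of bids of $X$ below $u$, and $\E[\cost(X_G,u)]\le\E[\cost(X,u)]$.
\end{lemma}

For $t\in[0,L]^k$, the requirements $N(\mu_j)\le t_j$ say exactly that $G$ lies above the \emph{obstacle}
\[
\ell_t(s)=\max\big(\{1\}\cup\{\mu_j: t_j\le s\}\big).
\]
We look for the least profile that lies above $\ell_t$ and satisfies~\eqref{eq:rob}. To this end we guess $c=A(L)$ and integrate backwards, one unit interval at a time. For $c\ge0$, define
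\begin{equation}
A^c_t(s)=
\begin{cases}
c\,e^{\lambda(s-L)}, & s\ge L,\\[1mm]
c-\displaystyle\int_s^L\max\Big\{\ell_t(x),\frac{A^c_t(x+1)}{r}\Big\}\,dx, & 0\le s<L .
\end{cases}
\label{eq:shoot}
\end{equation}
The guess is correct when $A_t^c(0)=0$. Because of the minus sign in~\eqref{eq:shoot}, it is not evident that $A^c_t$ increases with $c$. The next lemma shows that it does, at a controlled rate.

\begin{lemma}
\label{lem:shoot}
If $0\le c<c'$, then $e^{-L}(c'-c)\le A_t^{c'}(s)-A_t^c(s)\le c'-c$ for all $s\in[0,L]$. Consequently there is a unique $c(t)$ with $A_t^{c(t)}(0)=0$, and $0<c(t)\le LMe^L$.
\end{lemma}

Write $A_t=A_t^{c(t)}$, $\ G_t(s)=\max\{\ell_t(s),A_t(s+1)/r\}$, and $X_t=X_{G_t}$.

\begin{lemma}
\label{lem:least}
The function $G_t$ is a profile with primitive $A_t$, and it satisfies~\eqref{eq:rob}. Every profile $G\ge\ell_t$ that satisfies~\eqref{eq:rob} has $G\ge G_t$.
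\end{lemma}

This reduces the problem to $k$ dimensions. Define
\[
f(t)=\sum_{j=1}^kp_jA_t(t_j+1),\qquad g(t)=A_t(1),\qquad \mathcal D=\{t\in[0,L]^k: g(t)\le r\},
\]
and let $\Gamma=\lceil M\rceil L\,3^{L+1}$, a number of polynomial length.

\begin{lemma}
\label{lem:convex}
\begin{enumerate}
\item[(a)] If $t\in\mathcal D$, then $X_t$ is $r$-robust and $\Phi(X_t)\le f(t)$. For every $r$-robust randomized strategy $X$, there is $t\in\mathcal D$ with $f(t)\le\Phi(X)$.
\item[(b)] The set $\mathcal D$ is compact and convex, and $f$ and $g$ are continuous and convex on $\mathcal D$.
\item[(c)] If $t\in\mathcal D$ and $t\le t'\in[0,L]^k$, then $t'\in\mathcal D$ and $f(t')\le f(t)+\Gamma\|t'-t\|_\infty$.
\item[(d)] We have $f\le\Gamma$ on $[0,L]^k$, and $g\le r-1$ on $[L-2,L]^k$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:eval}
For rational $t\in[0,L]^k$, $s\in[0,L+1]$ and $\eta>0$, the value $A_t(s)$ can be computed within $\eta$ in time polynomial in $|\mu|$, the lengths of $t$ and $s$, and $\log(1/\eta)$.
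\end{lemma}

In particular, the bids of $X_t$ can be evaluated efficiently to any precision. The ellipsoid method now gives the main result of this section.

\begin{theorem}
\label{thm:rand}
For every $r\ge e$ and every $\mu$, some strategy $X_t$ is Pareto-optimal among all randomized strategies. Given $\eps>0$, one can compute a rational vector $t$ such that $X_t$ is $r$-robust and its consistency exceeds the randomized optimum by at most $\eps$. The running time is polynomial in $|\mu|$ and $\log(1/\eps)$.
\end{theorem}

The running times in Theorems~\ref{thm:fptas}(i) and~\ref{thm:rand} are also polynomial in the value and the length of $r$.

\section{Further applications}
\label{sec:app}

The proofs for this section are in Appendix~\ref{app:app}.

\subsection{General distributions}

The proof of~\cite[Theorem~8]{AS} rounds the support of $\mu$ upwards, and bounds the loss relative to the optimum for the rounded prediction. That optimum can be far from the optimum for $\mu$. For example, let $r=4$ and let $\mu$ be concentrated at $4$, so that the optimal cost is $4$. If this point is rounded to some $u$ slightly above $4$, the optimal deterministic strategy begins with $u/3,\,u$. It pays more than $16/3$ on the target $4$, however fine the rounding is. We therefore round tail probabilities instead.

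Let $\mu$ be any distribution on $[1,M]$, and let $\eta\in(0,1]$. Put $q_i=(1+\eta)^{-i}$, and let $K=O(\eta^{-1}\log(rM/\eta))$ be the least integer with $q_K\le\eta/(rM)$. Let $\nu_i=\min\{x\ge1:\Pr[z>x]\le q_i\}$. Define $\bar\mu$ by placing mass $q_{i-1}-q_i$ at $\nu_i$ for $1\le i\le K$, and mass $q_K$ at $M$.

\begin{proposition}
\label{prop:quant}
Every $r$-robust strategy $X$, deterministic or randomized, satisfies
\[
\Phi_\mu(X)\le\Phi_{\bar\mu}(X)\le(1+2\eta)\,\Phi_\mu(X).
\]
\end{proposition}

Suppose that the quantiles $\nu_i$ are given as rational numbers. Applying Theorem~\ref{thm:fptas} or~\ref{thm:rand} to $\bar\mu$, with $\eta=\Theta(\eps)$, gives a $(1+\eps)$-approximation for $\mu$. The time is polynomial in $\log M$, $1/\eps$ and the length of the quantiles.

\subsection{Linear search}

In linear search~\cite{BN}, a target lies at a point $u$ of the real line with $|u|\ge1$. The searcher makes excursions from the origin to alternating sides, and pays the distance traveled until it finds $u$. Robustness and consistency are measured against $|u|$ and $\E|z|$. The Pareto-optimal algorithm of~\cite{AS} for this problem again takes time exponential in $k$.

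\begin{theorem}
\label{thm:line}
For every rational $r\ge9$, deterministic linear search with a discrete distributional prediction admits an FPTAS and an exact pseudo-polynomial algorithm. Both return $r$-robust strategies.
\end{theorem}

\section{Conclusion}

Pareto-optimal bidding with a distributional prediction is weakly NP-complete for deterministic strategies, and solvable to any precision in polynomial time for randomized ones. We do not know whether the deterministic problem is fixed-parameter tractable in $k$ alone. It would also be useful to replace the ellipsoid method in Theorem~\ref{thm:rand} by a more practical procedure, and to extend that theorem to linear search.

\begin{thebibliography}{99}

\bibitem{ABDS}
S.~Angelopoulos, M.~Bienkowski, C.~D\"urr, and B.~Simon.
Contract scheduling with distributional and multiple advice.
In \emph{IJCAI}, pages 3652--3660, 2024.

\bibitem{ADJKR}
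S.~Angelopoulos, C.~D\"urr, S.~Jin, S.~Kamali, and M.~Renault.
Online computation with untrusted advice.
\emph{J. Comput. Syst. Sci.}, 144:103545, 2024.

\bibitem{AS}
S.~Angelopoulos and B.~Simon.
Learning-augmented online bidding in stochastic settings.
In \emph{NeurIPS}, 2025. Numbering as in arXiv:2510.25582.

\bibitem{Aupy}
G.~Aupy, A.~Gainaru, V.~Honor\'e, P.~Raghavan, Y.~Robert, and H.~Sun.
Reservation strategies for stochastic jobs.
In \emph{IPDPS}, pages 166--175, 2019.

\bibitem{BN}
A.~Beck and D.~J. Newman.
Yet more on the linear search problem.
\emph{Israel J. Math.}, 8(4):419--429, 1970.

\bibitem{CKNY}
M.~Chrobak, C.~Kenyon, J.~Noga, and N.~E. Young.
Incremental medians via online bidding.
\emph{Algorithmica}, 50:455--478, 2008.

\bibitem{CK}
M.~Chrobak and C.~Kenyon-Mathieu.
Competitiveness via doubling.
\emph{SIGACT News}, 37(4):115--126, 2006.

\bibitem{DZDA}
M.~Degryse, I.~Zaakour, C.~D\"urr, and S.~Angelopoulos.
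The Pareto frontier of randomized learning-augmented online bidding.
arXiv:2605.06106, 2026.

\bibitem{DKTVZ}
I.~Diakonikolas, V.~Kontonis, C.~Tzamos, A.~Vakilian, and N.~Zarifis.
Learning online algorithms with distributional advice.
In \emph{ICML}, pages 2687--2696, 2021.

\bibitem{DILMNV}
M.~Dinitz, S.~Im, T.~Lavastida, B.~Moseley, A.~Niaparast, and S.~Vassilvitskii.
Binary search with distributional predictions.
In \emph{NeurIPS}, 2024.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{Hassin}
R.~Hassin.
Approximation schemes for the restricted shortest path problem.
\emph{Math. Oper. Res.}, 17(1):36--42, 1992.

\bibitem{IK}
O.~H. Ibarra and C.~E. Kim.
Fast approximation algorithms for the knapsack and sum of subset problems.
\emph{J. ACM}, 22(4):463--468, 1975.

\bibitem{JLL}
K.~Jansen, F.~Land, and K.~Land.
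Bounding the running time of algorithms for scheduling and packing problems.
\emph{SIAM J. Discrete Math.}, 30(1):343--366, 2016.

\bibitem{Karp}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103, 1972.

\bibitem{KF}
J.~Kim and C.~Fan.
Robust and consistent ski rental with distributional advice.
arXiv:2603.29233, 2026.

\bibitem{LLLSY}
C.~Lee, D.~Lee, J.~Lee, Y.~Shin, and C.~Yun.
Optimal learning-augmented algorithm for online bidding.
arXiv:2605.07349, 2026.

\bibitem{LV}
T.~Lykouris and S.~Vassilvitskii.
Competitive caching with machine learned advice.
\emph{J. ACM}, 68(4):24:1--24:25, 2021.

\bibitem{PSK}
M.~Purohit, Z.~Svitkina, and R.~Kumar.
Improving online algorithms via ML predictions.
In \emph{NeurIPS}, pages 9661--9670, 2018.

\end{thebibliography}

\appendix
\bigskip
\noindent
{\Large\bf Appendix}

\section{Proofs from Section~\ref{sec:det}}
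\label{app:det}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $\gamma$ be the infimum of $S_{i+1}/S_i$ over all $i$ with $S_i>0$. For such $i$,
\[
r(S_{i+1}-S_i)=ry_{i+1}\ge S_{i+2}\ge\gamma S_{i+1},
\]
so $(r-\gamma)S_{i+1}\ge rS_i>0$. Hence $\gamma<r$ and $\gamma(r-\gamma)\ge r$, which gives $\gamma\ge a$.

In particular $aS\le S_1\le r\mu_j$, that is, $S\le b\mu_j$. Also $y_i\ge(1-1/a)S_i\ge a^{i-1}S_1/b$, so $Y$ is unbounded. Since $\ln a\ge1-1/a=1/b\ge1/r$, we get $y_i\ge e^{(i-1)/r}S_1/r$. By~\eqref{eq:L}, this is at least $M$ when $S_1\ge1$ and $i\ge L$.

For the converse, $S_1=aS\le r\mu_j$. For $i\ge1$ we have $ry_i=r(a-1)a^{i-1}S=a^{i+1}S=S_{i+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
We may restrict attention to continuations with $S_1\ge1$. This is automatic for $j\ge1$. If $j=0$ and $y_1<1$, then $y_2\le ry_1<r$, so deleting $y_1$ gives a continuation of strictly smaller value. Finitely many such deletions give $S_1\ge1$.

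The \emph{pattern} of a continuation $Y$ is the sequence $\ell=(\ell_i)_{i\ge1}$ defined as follows: $\ell_i$ is the largest $\mu_l$, with $l>j$, that is first reached by $y_i$, and $\ell_i=0$ if there is none. By Lemma~\ref{lem:growth}, $\ell_i=0$ for $i>L$, so there are finitely many patterns. Fix a pattern that occurs, and consider the order-preserving map on nonnegative sequences given by
\[
F(Y)_i=\max\{\ell_i,\ S_{i+1}/r\}.
\]
Let $\mathcal Y=\{Y:F(Y)\le Y\}$. This set contains every continuation with pattern $\ell$. Let $Y^*$ be its coordinatewise infimum. By the usual Knaster--Tarski argument, $F(Y^*)=Y^*$. Indeed, $F(Y^*)\le F(Y)\le Y$ for all $Y\in\mathcal Y$, so $F(Y^*)\le Y^*$. Then $F(Y^*)\in\mathcal Y$, so $Y^*\le F(Y^*)$.

The sequence $Y^*$ is positive. Otherwise some $y^*_i=0$, so $S^*_{i+1}=0$, and by induction $S=0$ and $Y^*=0$. This is impossible, because $\ell\neq0$ when $j=0$.

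Let $Y$ be any continuation with pattern $\ell$. Since $S_1^*\le S_1\le r\mu_j$, the sequence $Y^*$ is a continuation. Since $\ell\le Y^*\le Y$, it first reaches each $\mu_l$ with $l>j$ at the same index as $Y$ does. Thus $W_j(Y^*)\le W_j(Y)$. It follows that one of the finitely many sequences $Y^*$ is optimal, and by the first paragraph it has $S_1^*\ge1$. We consider two cases for this sequence.

\smallskip
\noindent
\emph{Case 1: $y_i^*=\ell_i$ for some $i$.} Let $m+1\le L$ be the first such index, and write $\ell_{m+1}=\mu_l$. The earlier bids are smaller than $\mu_l$, and they are tight because $F(Y^*)=Y^*$. The later bids form a continuation of $(l,S^*_{m+1})$, so $S^*_{m+1}\le b\mu_l$. Hence $Y^*$ begins with the admissible block $B(l,m)$.

\smallskip
\noindent
\emph{Case 2: $y_i^*>\ell_i$ for all $i$.} Then all bids are tight, so $S^*_i=a^iS+Dh_i$, where $D=S_1^*-aS\ge0$ by Lemma~\ref{lem:growth}. Suppose that $D>0$, and decrease $D$ slightly. All bids decrease, and they remain positive and tight. They also remain above $\ell$, since only finitely many $\ell_i$ are nonzero. This contradicts the minimality of $Y^*$ in $\mathcal Y$. Hence $D=0$ and $Y^*$ is geometric.
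\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Every label $(j,S,c)$ with $j\ge1$ has $1\le S\le b\mu_j$. Its blocks, followed by the geometric continuation $Y$, thus form a continuation of $(0,0)$, of expected cost $c+W_j(Y)$. This has three consequences. The output is $r$-robust. We have $c\le r\,\E[z]$. Last, by Lemma~\ref{lem:growth}, the blocks of a label contain at most $L$ bids in total, since all of these bids but the last are below $M$.

\smallskip
\noindent
\emph{Quality.} We show by downward induction on $j$ that, for every kept label $(j,S,c)$, the output has expected cost at most $c+V_j(S)+(k-j)\delta$. The state $(j,S)$ has a continuation, namely the geometric one if $j\ge1$ and the doubling strategy if $j=0$. Take the optimal continuation given by Lemma~\ref{lem:structure}. If it is geometric, as it must be when $j=k$, the algorithm records a candidate of cost $c+V_j(S)$. Otherwise, its first block creates a label $(l,S',c')$ with $l>j$ and $c'+V_l(S')\le c+V_j(S)$. Some kept label $(l,S'',c'')$ has $S''\le S'$ and $c''\le c'+\delta$. By induction and the monotonicity of $V_l$, the output costs at most
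\[
c''+V_l(S'')+(k-l)\delta\le c+V_j(S)+(k-j)\delta .
\]
For the label $(0,0,0)$, this bound is $V_0(0)+\eps\,\E[z]$, as required.

\smallskip
\noindent
\emph{Size of the numbers.} Let $v$ be the denominator of $r$. The number $h_{m+1}$ is an integer polynomial of degree $m$ in $r$, and $h_{m+1}\le r^m$. Hence $v^mh_{m+1}$ is an integer, and $v^m(h_{m+1}-h_m)$ is a positive integer that is at most $(vr)^m$. By~\eqref{eq:block}, a block with $m$ tight bids multiplies a common denominator of the numbers $dS_i$ by an integer that is at most $(v^2r)^m$. For each label, $d$ times its bids and partial sums thus have a common denominator that is at most $H=(v^2r)^L$. Since $S\le rM$, all numbers have polynomial length. The value of a candidate involves at most $L$ further bids, which lie in $\mathbb{Q}(a)$.

\smallskip
\noindent
\emph{Running time.} Each kept label is extended by at most $kL$ blocks, at $O(k+L)$ operations each. If $\eps>0$, at most $rk/\eps+1$ labels are kept for each $j$, which proves~(i). If $\eps=0$, then $dS$ is a fraction with denominator at most $H$ and value at most $drM$. At most $drMH^2$ labels are therefore kept for each $j$. For fixed $r$, $H$ is bounded by a polynomial in $M$, which proves~(ii).
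\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By repeated use of Lemma~\ref{lem:structure}, some optimal continuation of $(0,0)$ consists of at most $k$ admissible blocks and a geometric continuation. The list of the pairs $(l,m)$ is a certificate that can be checked in polynomial time, so the problem is in NP.

For hardness we reduce from {\sc Subset Sum}~\cite{Karp}. We are given positive integers $w_0,\dots,w_{n-1}$ with sum $W$, and an integer $T\in[1,W]$. The question is whether some subset sums to $T$. Set
\[
N=2n+1,\quad \theta=\frac1{2r4^n},\quad \gamma=\frac{\theta^N}{8W},\quad \kappa=\frac{\theta^{2n}}{2(r-1)},\quad \alpha_h=\gamma w_h,\quad \tau=\gamma T .
\]
Note that $\tau\le\sum_h\alpha_h=\theta^N/8$. The prediction has \emph{main points}
\[
\beta_i=2^i\quad(0\le i\le2n),\qquad\beta_N=(r-2)4^n+1-\tau ,
\]
which satisfy $\beta_{i+1}\ge\beta_i+1$ and $\sum_i\beta_i=r4^n-\tau$. For each $0\le h<n$, it also has a \emph{side point} $\beta_{2h}+\alpha_h$, of probability
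\[
\pi_h=(\theta^{2h}+\kappa)\,\alpha_h/\beta_{2h+1}\le\theta^{2h}/8 .
\]
The probabilities of the main points are chosen so that $\Pr[z\ge\beta_i]=\theta^i$ for $0\le i\le N$. They are positive, since $\theta\le1/32$. The instance has polynomial size, with $k=3n+2$ and $M\le r4^n$. Define
\[
\Phi_0=\sum_{i=0}^N\theta^i\beta_i+\sum_{h=0}^{n-1}\pi_h\beta_{2h+1},\qquad \Phi^*=\Phi_0-\kappa\tau .
\]
We show that the optimal expected cost is at most $\Phi^*$ if a subset sums to $T$, and at least $\Phi^*+\kappa\gamma$ otherwise. Call a strategy \emph{aligned} if $\beta_i\le x_i<\beta_{i+1}$ for all $i<N$, and $x_N\ge\beta_N$.

\smallskip
\noindent
\emph{Strategies that are not aligned.} Let $i$ be the first index at which alignment fails. Each bid $x_l$ with $l\le i$ is paid with probability at least $\theta^l$. If $x_i$ is too large, then $x_i\ge\beta_i+1$. If $x_i<\beta_i$, consider the bids from $x_i$ up to the first one that reaches $\beta_i$. They are all paid with probability at least $\theta^i$, and their sum is at least $1+\beta_i$. In both cases,
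\[
\Phi(X)\ge\sum_{l\le i}\theta^l\beta_l+\theta^i\ge\sum_{l\le N}\theta^l\beta_l+\frac{\theta^i}{2},
\]
because $\sum_{l>i}\theta^l\beta_l\le\theta^{i+1}r4^n=\theta^i/2$. Moreover, $\sum_h\pi_h\beta_{2h+1}\le2\sum_h\alpha_h=\theta^N/4$. Hence $\Phi(X)\ge\Phi_0+\theta^N/4\ge\Phi^*+\kappa\gamma$.

\smallskip
\noindent
\emph{Aligned strategies.} Let $I=\{h<n:x_{2h}\ge\beta_{2h}+\alpha_h\}$ and $\sigma=\sum_{h\in I}\alpha_h$. Then
\begin{equation}
\Phi(X)=\sum_{i=0}^N\theta^ix_i+\sum_{h\notin I}\pi_hx_{2h+1}.
\label{eq:aligned}
\end{equation}
If $X$ is $r$-robust, then $x_0+\dots+x_N\le rx_{2n}$, so
\[
(r-1)x_{2n}\ge(4^n-1+\sigma)+\beta_N=(r-1)4^n+\sigma-\tau .
\]
Together with alignment, this gives $x_{2n}\ge\beta_{2n}+(\sigma-\tau)_+/(r-1)$. Substituting in~\eqref{eq:aligned},
\begin{align*}
\Phi(X)&\ge\Phi_0+\sum_{h\in I}\big(\theta^{2h}\alpha_h-\pi_h\beta_{2h+1}\big)+\frac{\theta^{2n}}{r-1}(\sigma-\tau)_+\\
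&=\Phi_0-\kappa\sigma+2\kappa(\sigma-\tau)_+\ =\ \Phi^*+\kappa\,|\sigma-\tau| .
\end{align*}
If no subset sums to $T$, then $|\sigma-\tau|\ge\gamma$, and the lower bound follows.

\smallskip
\noindent
\emph{A subset that sums to $T$.} Suppose that $\sum_{h\in I}w_h=T$. Let $x_{2h}=\beta_{2h}+\alpha_h$ for $h\in I$, and $x_i=\beta_i$ for all other $i\le N$. For $i\le2n$ we have
\[
x_0+\dots+x_i\le2^{i+1}-1+\tau<2^{i+1}\le rx_{i-1},
\]
where $x_{-1}=1$. Moreover $x_0+\dots+x_N=r4^n=rx_{2n}$, and $r4^n\le2\beta_N\le b\beta_N$. By Lemma~\ref{lem:growth}, these bids extend to an $r$-robust strategy. By~\eqref{eq:aligned}, its expected cost is $\Phi^*$.

\smallskip
Taking $C=\Phi^*/\E[z]$ completes the reduction. The gap $\kappa\gamma/\E[z]$ in consistency has polynomial length, which proves~(i). Under the Exponential Time Hypothesis, {\sc Subset Sum} cannot be solved in time $2^{o(n)}$ times a polynomial in the input size~\cite{JLL}. Since $k+\log M=O(n)$, part~(ii) follows.
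\end{proof}

\section{Proofs from Section~\ref{sec:rand}}
\label{app:rand}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
(a) The bid $G(i+U)$ is paid exactly when $i=0$ or $G(i-1+U)<u$. Almost surely, this means $i+U<N(u)+1$. Summing over $i$ gives the formula.

Suppose that $X_G$ is $r$-robust. The target $u=1$ gives $A(1)\le r$. Every $u>G(s)$ has $N(u)\ge s$, so $A(s+1)\le ru$, and letting $u\downarrow G(s)$ gives~\eqref{eq:rob}. Conversely, assume both conditions. If $N(u)=0$, the expected cost is $A(1)\le ru$. Otherwise $A(s+1)\le rG(s)<ru$ for all $s<N(u)$, and we let $s\uparrow N(u)$.

(b) Let $n(y)$ be the random number of bids of $X$ below $y$, and let $N(y)=\E[n(y)]$. The function $N$ is nondecreasing, left-continuous, unbounded, and zero on $(0,1]$. It is finite, because $n(y)\le\cost(X,y)$ for $y\ge1$. Hence $G(s)=\inf\{y:N(y)>s\}$ is a profile with counting function $N$. Now
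\[
\cost(X,u)=\sum_{i\le n(u)}x_i=\int_0^\infty\big(n(u)+1-n(y)\big)_+\,dy .
\]
By Jensen's inequality and~\eqref{eq:layer}, the expectation of this quantity is at least $A(N(u)+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shoot}]
Let $\Delta=A_t^{c'}-A_t^c$. The map $x\mapsto\max\{\ell_t(s),x\}$ is nondecreasing and $1$-Lipschitz. Hence, for almost all $s<L$, we have $\Delta'(s)=\vartheta(s)\Delta(s+1)/r$ for some $\vartheta(s)\in[0,1]$. Put $w(s)=\Delta(s)e^{-\lambda s}$. Since $e^\lambda=r\lambda$,
\[
w'(s)=\lambda\big(\vartheta(s)\,w(s+1)-w(s)\big).
\]
We claim that $w$ is positive and nonincreasing. On $[L,\infty)$ it is a positive constant. Suppose that the claim holds on $[i+1,\infty)$, and let $\omega=w(i+1)$. On $[i,i+1]$ we then have $w'\le\lambda(\omega-w)$. So $(w(s)-\omega)e^{\lambda s}$ is nonincreasing on this interval, and it vanishes at $i+1$. It follows that $w\ge\omega$, and hence $w'\le0$, on $[i,i+1]$. The claim follows by induction.

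For $s\in[0,L]$, the claim gives $\Delta(s)\ge e^{\lambda(s-L)}\Delta(L)\ge e^{-L}(c'-c)$. Since $\Delta$ is positive, we also have $\Delta'\ge0$, so $\Delta(s)\le\Delta(L)=c'-c$.

Last, $A_t^0\le0$, so for $c=0$ the integrand in~\eqref{eq:shoot} equals $\ell_t$. Thus $-LM\le A_t^0(0)<0$, which gives the statement on $c(t)$.
\end{proof}

We will use a continuous analogue of Lemma~\ref{lem:growth}.

\begin{lemma}
\label{lem:cgrowth}
Let $G$ be a positive, locally integrable function on $[0,\infty)$, with primitive $A$. If $G\ge1$ on $[0,1]$ and~\eqref{eq:rob} holds, then $G\ge\lambda A$ everywhere, and $\lambda A(L)\ge M$.
\end{lemma}

\begin{proof}
Let $\kappa=\inf_{s>0}G(s)/A(s)$. Integrating $(\ln A)'\ge\kappa$ gives $rG(s)\ge A(s+1)\ge e^\kappa A(s)$. Hence $r\kappa\ge e^\kappa$, so $\kappa\ge\lambda$. By~\eqref{eq:L} and $\lambda\ge1/r$, we get $A(L)\ge e^{\lambda(L-1)}A(1)\ge rM\ge M/\lambda$.
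\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:least}]
The right derivative of $A_t$ equals $G_t(s)$ for $s<L$, and $\lambda A_t(s)=A_t(s+1)/r$ for $s\ge L$. Since $A_t(0)=0$, Lemma~\ref{lem:cgrowth} applies to this derivative. For $s\ge L$ it gives $\lambda A_t(s)\ge M\ge\ell_t(s)$, so the derivative equals $G_t$ everywhere. By its definition, $G_t$ is then nondecreasing, right-continuous, unbounded and at least $1$, and it satisfies~\eqref{eq:rob}.

For minimality, consider the order-preserving operator
\[
(\mathcal FG)(s)=\begin{cases}\max\{\ell_t(s),A(s+1)/r\},& s<L,\\ \lambda A(s),& s\ge L,\end{cases}
\]
on nonnegative, locally integrable functions. If $G$ is as in the statement, then $\mathcal FG\le G$ by~\eqref{eq:rob} and Lemma~\ref{lem:cgrowth}. The iterates $\mathcal F^nG$ therefore decrease pointwise to a limit $G_\infty\le G$. By dominated convergence, $\mathcal FG_\infty=G_\infty$. The primitive of $G_\infty$ thus solves~\eqref{eq:shoot} for some $c\ge0$, and it vanishes at $0$. By Lemma~\ref{lem:shoot} it equals $A_t$, so $G_\infty=G_t$.
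\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Let $N_t$ be the counting function of $G_t$. Since $G_t\ge\ell_t$, we have $N_t(\mu_j)\le t_j$ for all $j$.

(a) The first statement follows from Lemmas~\ref{lem:profile}(a) and~\ref{lem:least}. For the second, let $G$ be the profile given by Lemma~\ref{lem:profile}(b), and let $t_j=N(\mu_j)$. By Lemma~\ref{lem:cgrowth}, $G(L)\ge M$, so $t\in[0,L]^k$. By Lemma~\ref{lem:least}, $A_t\le A$. Hence $g(t)\le A(1)\le r$ and $f(t)\le\Phi(X_G)\le\Phi(X)$.

(b) We first prove continuity. Fix $c$, and let $e_i=\sup_{[i,i+1]}|A_t^c-A_{t'}^c|$. Then $e_L=0$, and~\eqref{eq:shoot} gives $e_i\le2e_{i+1}+M\|t-t'\|_1$. Hence $e_i\le2^LM\|t-t'\|_1$ for all $i$. Together with Lemma~\ref{lem:shoot}, this shows that $c(t)$ is continuous, and that $A_t(s)$ is jointly continuous in $t$ and $s$. So $f$ and $g$ are continuous, and $\mathcal D$ is compact.

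Now let $t,t'\in\mathcal D$, $\alpha\in[0,1]$ and $t''=\alpha t+(1-\alpha)t'$. The strategy that plays $X_t$ with probability $\alpha$, and $X_{t'}$ otherwise, is $r$-robust. By Lemma~\ref{lem:profile}, there is a profile $G$ that satisfies~\eqref{eq:rob} and has counting function $N=\alpha N_t+(1-\alpha)N_{t'}$. Since $N(\mu_j)\le t_j''$ for all $j$, Lemma~\ref{lem:least} gives $A_{t''}\le A$. By~\eqref{eq:layer} and the convexity of $x\mapsto x_+$, all $s,s'\ge0$ satisfy
\[
A_{t''}\big(\alpha s+(1-\alpha)s'\big)\le A\big(\alpha s+(1-\alpha)s'\big)\le\alpha A_t(s)+(1-\alpha)A_{t'}(s').
\]
Taking $s=s'=1$ shows that $t''\in\mathcal D$ and that $g$ is convex. Taking $s=t_j+1$ and $s'=t_j'+1$ shows that $f$ is convex.

(c) We have $\ell_{t'}\le\ell_t\le G_t$, so $A_{t'}\le A_t$ by Lemma~\ref{lem:least}. Hence $t'\in\mathcal D$ and $f(t')\le\sum_jp_jA_t(t_j'+1)$. On $[0,L+1]$ we have $G_t\le\lambda c(t)e^\lambda\le\Gamma$, which gives the bound.

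(d) We have $f(t)\le A_t(L+1)=c(t)e^\lambda\le\Gamma$. The profile $G(s)=e^s$ satisfies~\eqref{eq:rob} and has $A(1)=e-1\le r-1$. It lies above $\ell_t$ for every $t\in[L-2,L]^k$, because $L-2\ge\ln M$. Lemma~\ref{lem:least} then gives $g(t)\le r-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eval}]
The function $e^x/x$ is decreasing on $(0,1]$ and has second derivative at least $e$ there. So $\lambda$ can be computed by bisection to any number of bits in polynomial time, even when $r=e$.

First fix a rational $c\in[0,\Gamma]$. The function $A_t^c$ is nondecreasing, and the integrand in~\eqref{eq:shoot} lies in $[1,2\Gamma]$. Let $\xi$ be a small power of $2$. We build a continuous piecewise polynomial $\tilde A$ with rational coefficients, and we write $e_i=\sup_{[i,i+1]}|\tilde A-A_t^c|$. On $[L,L+1]$ we use a Taylor polynomial with rounded coefficients, so that $e_L\le\xi$.

Suppose that $\tilde A$ is known on $[i+1,i+2]$. On $[i,i+1]$, the nondecreasing function $\varphi(s)=A_t^c(s+1)/r$ is approximated by $\tilde\varphi(s)=\tilde A(s+1)/r$ within $E=e_{i+1}+\xi$. The term $\xi$ allows us to replace $r=e$ by a close rational number. Cut $[i,i+1]$ at the points $t_j$ into at most $k+1$ intervals. In the interior of each, $\ell_t$ is a constant $\ell$, and we replace the integrand $\max\{\ell,\varphi\}$ as follows.
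\begin{itemize}
\item If $\tilde\varphi>\ell$ at the left endpoint, we use $\tilde\varphi$ on the whole interval.
\item Otherwise, if $\tilde\varphi\le\ell$ at the right endpoint, we use $\ell$ on the whole interval.
\item Otherwise, we bisect over the endpoints and the multiples of $\xi$ to find $s_0<s_1\le s_0+\xi$ with $\tilde\varphi(s_0)\le\ell<\tilde\varphi(s_1)$. We use $\ell$ to the left of $s_1$, and $\tilde\varphi$ to its right.
\end{itemize}
Since $\varphi$ is nondecreasing, the error in the integrand is at most $2E$, except on $[s_0,s_1]$, where it is at most $2\Gamma$. We integrate exactly to obtain $\tilde A$ on $[i,i+1]$. Thus $e_i\le3e_{i+1}+O(k\Gamma\xi)$, and every $e_i$ is $O(3^Lk\Gamma\xi)$. To reach accuracy $\eta'$, it suffices to take $\log(1/\xi)=O(L+\log(k\Gamma/\eta'))$.

Each step shifts the old breakpoints by $1$, adds at most $2k+1$ new ones, and raises the degree by at most $1$. All breakpoints have a common denominator of polynomial length. Each step therefore multiplies a common denominator of the coefficients, and a bound on their magnitude, by a number of polynomial length. So the $L$ steps take polynomial time.

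By Lemma~\ref{lem:shoot}, the map $c\mapsto A_t^c(0)$ is increasing and $1$-Lipschitz. Bisection on $[0,\Gamma]$, using the above approximation, finds $c$ with $|A_t^c(0)|\le\eta e^{-L-1}/2$ in polynomial time. By the same lemma, $|c-c(t)|\le\eta/(2e)$. Hence $|A_t^c-A_t|\le\eta/2$ on $[0,L+1]$, and we evaluate $A_t^c(s)$ within $\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
By Lemma~\ref{lem:convex}(a,b), $f$ attains its minimum $f^*$ over $\mathcal D$ at some $t^*$. The value $f^*$ is the optimal expected cost, and $X_{t^*}$ is Pareto-optimal.

For the algorithm, we use the following theorem of Gr\"otschel, Lov\'asz and Schrijver~\cite[Section~4.3]{GLS}. Let $\mathcal K\subset\mathbb R^n$ be compact and convex. Suppose that we know a rational point $z_0$ and a number $R$ such that $\mathcal K$ contains the ball of radius $1$ around $z_0$ and lies in the ball of radius $R$. Let $\mathcal K_{-\delta}$ be the set of points whose $\delta$-ball lies in $\mathcal K$. A \emph{weak membership oracle}, given rational $\zeta$ and $\delta>0$, correctly asserts either that $\zeta$ is within $\delta$ of $\mathcal K$ or that $\zeta\notin\mathcal K_{-\delta}$. Given such an oracle, a rational linear objective and $\delta\in(0,1)$, one can find a rational point within $\delta$ of $\mathcal K$ whose objective value is at most $\delta$ above the minimum over $\mathcal K_{-\delta}$. The time and the number of oracle calls are polynomial in the encoding length of these data.

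We apply the theorem to
\[
\mathcal K=\{(t,v):t\in\mathcal D,\ f(t)\le v\le\Gamma+2\},\qquad z_0=(L-1,\dots,L-1,\Gamma+1).
\]
By Lemma~\ref{lem:convex}(b,d), $\mathcal K$ is compact and convex, and contains the unit ball around $z_0$. Its diameter is at most $R=kL+\Gamma+2$.

\smallskip
\noindent
\emph{The oracle.} Let $\zeta=(t,v)$ and $\alpha=\delta/(R+\delta)$. We reject if $t\notin[0,L]^k$ or $v>\Gamma+2$. Otherwise we use Lemma~\ref{lem:eval} to compute $g(t)-r$ and $f(t)-v$ within $\alpha/2$. We accept if and only if both estimates are at most $-\alpha/2$. An accepted point lies in $\mathcal K$. Conversely, suppose that $\zeta\in\mathcal K_{-\delta}$. Then $\zeta'=\zeta+(\delta/R)(\zeta-z_0)$ lies in $\mathcal K$, and $\zeta=(1-\alpha)\zeta'+\alpha z_0$. By Lemma~\ref{lem:convex}(b,d), $g(t)\le r-\alpha$ and $f(t)\le v-\alpha$. So $\zeta$ is accepted.

\smallskip
\noindent
\emph{The output.} We minimize $v$. The point $(1-\delta)(t^*,f^*)+\delta z_0$ lies in $\mathcal K_{-\delta}$. We therefore obtain a rational point $(\tilde t,\tilde v)$ with $\tilde v\le f^*+\delta(R+1)$, which is within $\delta$ of some $(t^\circ,v^\circ)\in\mathcal K$. We output $t_j=\min\{L,\tilde t_j+\delta\}$. Then $t^\circ\le t$ and $\|t-t^\circ\|_\infty\le2\delta$. By Lemma~\ref{lem:convex}(a,c), $X_t$ is $r$-robust, and
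\[
\Phi(X_t)\le f(t)\le v^\circ+2\delta\Gamma\le f^*+\delta(R+2+2\Gamma).
\]
We may assume that $\eps\le1$, and we choose $\delta=\eps/(R+2+2\Gamma)$. Since $\E[z]\ge1$, the theorem follows.
\end{proof}

\section{Proofs from Section~\ref{sec:app}}
\label{app:app}

\begin{proof}[Proof of Proposition~\ref{prop:quant}]
Let $Q(x)=\Pr_\mu[z>x]$, and define $\bar Q$ in the same way for $\bar\mu$. Both vanish for $x\ge M$. For $1\le x<M$, let $i$ be the number of indices $l$ with $\nu_l\le x$. Then $\bar Q(x)=q_i\ge Q(x)$, and $Q(x)>q_{i+1}$ if $i<K$. Hence $Q\le\bar Q\le(1+\eta)Q+q_K$ on $[1,M)$.

We have $\Phi_\mu(X)=\E\big[x_0+\sum_{i\ge1}x_iQ(x_{i-1})\big]$, and likewise for $\bar\mu$. Therefore
\[
\Phi_\mu(X)\le\Phi_{\bar\mu}(X)\le(1+\eta)\Phi_\mu(X)+q_K\,\E[\cost(X,M)] .
\]
The last term is at most $q_KrM\le\eta\le\eta\,\Phi_\mu(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
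Let $\rho=(r-1)/2\ge4$, and let $M$ be the largest distance of a support point from the origin. Let $y_1,y_2,\dots$ be the lengths of the excursions, with partial sums $S_i$, and put $y_0=1$. A target $u$ that is first found by excursion $i$ costs $|u|+2S_{i-1}$. So if $S_i\le\rho y_{i-1}$ for all $i\ge1$, the strategy is $r$-robust. Conversely, we may assume as usual that every excursion has length at least $1$ and goes beyond the previous one on its side. Then $r$-robustness implies these inequalities. The constraints are thus those of~\eqref{eq:feas} with $\rho$ in place of $r$, and Lemma~\ref{lem:growth} applies. In particular, all support points are found within $L+1$ excursions.

A state now consists of the set $P$ of support points found so far, the support point at which the last excursion turned, and the sum $S$. The set $P$ is determined by its size on each side, so there are $O(k^2)$ choices for the first two components. From the initial state, either side may be explored first. The value of a continuation is twice the sum of its lengths, each weighted by the probability that the target is still not found when that excursion turns. The total expected cost is $\E|z|$ plus the value from the initial state.

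A block is a run of at most $L$ tight excursions, followed by one that turns exactly at a support point not found before. Its lengths are given by~\eqref{eq:block}, with the distance of that point in place of $\mu_l$. Admissibility is defined as before, except that the condition $y_i<\mu_l$ is imposed only on the side of that point.

In the proof of Lemma~\ref{lem:structure}, let $\ell_i$ be the distance of the farthest support point first found by excursion $i$, and include the starting side in the pattern. That proof uses two properties of the objective, and both still hold. First, for a fixed pattern, the value is nondecreasing in each length. Second, deleting an initial excursion shorter than $1$ strictly decreases the value. So the lemma holds for the line.

Last, the optimal value of a state is nondecreasing in $S$, and every block enlarges $P$. We run Algorithm~\ref{alg:dp} in increasing order of $|P|$, with $\delta=\eps\,\E|z|/k$, and we prune separately for each choice of the first two components of the state. The proof of Theorem~\ref{thm:fptas} then applies, with $|P|$ in place of $j$ in the induction.
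\end{proof}

\end{document}
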